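\documentclass[11pt,twocolumn]{article}
\usepackage{times}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\noindent{\bf Proof:} }{\hfill$\square$\par\medskip}
\newcommand{\tO}{\widetilde O}
\newcommand{\hO}{\widehat O}
\newcommand{\td}{\tilde d}
\newcommand{\up}[2]{\lceil #1\rceil_{#2}}

\begin{document}
\title{Faster Approximation of Centrality\\ by Multilevel Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The closeness centrality of a vertex in a network is the reciprocal of its
mean distance from the other vertices. In a weighted undirected graph with
$n$ vertices and $m$ edges, random sampling finds all centralities within a
$(1+\epsilon)$ factor in time $\tO(m/\epsilon^2)$. We give a randomized
algorithm that does so in time
$n^{o(1)}(n^{4/3}m^{1/3}\epsilon^{-2/3}+n^{7/4}\epsilon^{-1})$.
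For dense graphs and $\epsilon\ge n^{-3/4}$, this lowers the exponent of
$1/\epsilon$ from $2$ to $2/3$. We also obtain faster algorithms for dense
directed graphs.
\end{abstract}

\section{Introduction}

A social network can be represented by a graph whose edge weights describe
how far apart two related agents are. Since the work of
Bavelas~\cite{Bavelas}, the position of an agent in such a graph has been
summarized by numerical indices of {\em centrality}.

Our subject is {\em closeness centrality} \cite{Beauchamp,Sabidussi}, which
assigns to a vertex $u$ the value
$$c_u=\frac{n-1}{S(u)},\qquad S(u)=\sum_v d(v,u).$$
Here $d(v,u)$ is the distance from $v$ to $u$, and we want $c_u$ for every
$u$. Throughout, graphs are simple and (strongly) connected, with $n$
vertices, $m$ edges, positive weights, and diameter $\Delta$.%
\footnote{$\tO$ hides factors polylogarithmic in $n$, and $\hO$ hides
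factors $n^{o(1)}$. High probability means probability $1-O(1/n)$.
Arithmetic on input weights takes unit time.}

Exact values follow from all-pairs shortest paths (APSP), in time
$O(mn+n^2\log n)$ \cite{FT} or, by recent work, $O(n^{2.993})$
\cite{AV,EZ}. Zwick's $(1+\epsilon)$-approximate APSP algorithm
\cite{Zwick} takes time $\hO(n^{9/4}/\epsilon)$ with the current bound on
matrix multiplication \cite{OpenAI}. Eppstein and Wang \cite{EW} avoided
APSP by searching from $O(\epsilon^{-2}\log n)$ random sources. This gives
every $1/c_u$ within an additive $\epsilon\Delta$, in time
$\tO(m/\epsilon^2)$. For undirected graphs, Cohen et al.\ \cite{CDPW}
obtained relative error $\epsilon$ from $O(\epsilon^{-3}\log n)$ sources.
Chechik, Cohen, and Kaplan \cite{CCK} reduced this to
$O(\epsilon^{-2}\log n)$ by sampling nonuniformly, and theirs is the best
sampling bound we know.

The searches can also be batched, using rectangular matrix multiplication.
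Elkin and Neiman \cite{EN} do this for approximate undirected distances, but
their number of matrix products and the cost of each both grow with
$1/\epsilon$. Saha, Xu, and Ye \cite{SXY} find exact distances from up to
$\sqrt n$ sources in time $\hO(Wn^2)$, in undirected graphs with integer
weights at most $W$. Rounding general weights to this form needs
$W=\Omega(1/\epsilon)$, even when all weights are within a factor of two.
For directed graphs, comparable bounds are known for reachability
\cite{KP,SXY}.

We show that the centralities of a weighted undirected graph can all be
found within a $(1+\epsilon)$ factor, with high probability, in time
$$\hO\bigl(n^{4/3}m^{1/3}\epsilon^{-2/3}+n^{7/4}\epsilon^{-1}\bigr).$$
This is $\hO(n^2\epsilon^{-2/3})$ whenever $\epsilon\ge n^{-3/4}$. For a
dense graph with $\epsilon=n^{-1/4}$, $n^{-1/2}$, or $n^{-1}$, the best
previous exponents of $n$ are $2.5$, $2.75$, and about $2.99$. Ours are
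$13/6$, $7/3$, and $2.75$. In general, for $m=n^a$ and $\epsilon=n^{-b}$,
our bound is polynomially below each of $m/\epsilon^2$, $mn$, and
$n^{9/4}/\epsilon$ when
$$\max\{1-a/2,\ 7/4-a\}<b<a-3/4,$$
a nonempty range for every $a>5/4$. We gain nothing when
$m/\epsilon^2\le n^2$, and for undirected graphs with very small integer
weights the combination of \cite{CCK} and \cite{SXY} remains faster.

For weighted directed graphs we obtain the additive guarantee of \cite{EW}
in time $\hO(n^{4/3}m^{1/3}\epsilon^{-2/3}+n^{9/5}\epsilon^{-6/5})$,
provided $\epsilon\ge n^{-1/4}$. In a small world network, where the largest
and smallest distances have bounded ratio, this is again a relative error.
For unweighted directed graphs we need no such assumption: for fixed
$\epsilon$ we find a $(1+\epsilon)$-approximation in time $\hO(n^{2.1})$.
The best bounds we know from earlier work are $\hO(n^{9/4})$ \cite{Zwick}
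and $\tO(m\sqrt n)$, the latter by the sampling argument of Goldreich and
Ron \cite{GR}.

\section{The Algorithm}

Our algorithm LEVELS computes crude distances from many sources, and removes
their bias using more accurate distances from fewer sources. This is the
multilevel Monte Carlo method of Heinrich \cite{Heinrich} and Giles
\cite{Giles}. It is enough to achieve errors $O(\epsilon)$, since $\epsilon$
can be rescaled. We assume $n^{-2}\le\epsilon<1$, because for smaller
$\epsilon$ our bound exceeds the cost of APSP.

We first make the weights small integers. Searches to and from one vertex
give a number $\Lambda$ with $\Delta\le\Lambda\le2\Delta$. Delete the edges
heavier than $\Lambda$, and round the other weights up to multiples of
$\epsilon\Lambda/n^2$. Each $S(u)$ grows by at most $2\epsilon\Delta$. This
is within the allowed error, as $S(u)\ge\Delta$ in an undirected graph by
the triangle inequality. After scaling, the weights are positive integers
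bounded by $n^{O(1)}$.

The crude distances come from the following lemma, proved in
Section~\ref{sec:dist}.

\begin{lemma}\label{lem:dist}
For $n^{-2}\le\eta\le1$ there is a function $d^\eta$, with
$d\le d^\eta\le(1+\eta)d$, whose values from any $k\le n$ sources to all
vertices can be computed in time
$$\hO\bigl((n^2+n^{7/4}k^{1/2})/\eta\bigr)$$
if the graph is undirected, and in time
$$\hO\bigl((n^2+n^{9/5}k^{3/5})/\eta\bigr)$$
if it is directed and $k\le n^{4/7}$. The function does not depend on which
sources are requested. In the directed case it depends on random choices
made once, in time $\tO(m)$, and the upper bound on $d^\eta$ holds for all
pairs and all $\eta$ with high probability.
\end{lemma}

The algorithm takes a positive probability distribution $p$ on the vertices,
a number $\kappa\ge1$, an integer $J\ge0$ with $2^{-J}\ge\epsilon$, and
functions $d_0,\ldots,d_J$ with $d\le d_j\le(1+2^{-j})d$. These are fixed
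before any source is drawn. Put $d_{-1}=0$ and $f_j=d_j-d_{j-1}$.

\medskip
\noindent{\bf Algorithm LEVELS:}
\begin{enumerate}
\item For $0\le j\le J$, set
$$k_j=\bigl\lceil 36\kappa(J+1)^2\,4^{-j}\epsilon^{-2}\ln n\bigr\rceil.$$
\item If $k_j<n$, draw sources $v_1,\ldots,v_{k_j}$ independently from $p$,
and for each $u$ set
$$Y_j(u)=\frac1{k_j}\sum_{i=1}^{k_j}\frac{f_j(v_i,u)}{p_{v_i}}.$$
Otherwise set $Y_j(u)=\sum_v f_j(v,u)$.
\item Estimate $S(u)$ by $\hat S(u)=\sum_jY_j(u)$, and $1/c_u$ by
$\hat S(u)/(n-1)$.
\end{enumerate}

Each $Y_j(u)$ has expectation $\sum_vf_j(v,u)$. These sums telescope, so
$\hat S(u)$ has expectation $S_J(u)=\sum_v d_J(v,u)$.

\begin{lemma}[Bernstein; see \cite{BLM}]
Let $x_1,\ldots,x_k$ be independent copies of a random variable $x$ with
$|x|\le b$ and $E[x^2]\le\sigma^2$. For $\xi>0$, their average differs from
$E[x]$ by $\xi$ or more with probability at most
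$$2\exp\bigl(-k\xi^2/(2\sigma^2+2b\xi)\bigr).$$
\end{lemma}

Suppose that there are numbers $R_u\ge S(u)$, not necessarily known to the
algorithm, such that
\begin{equation}\label{eq:p}
d(v,u)\le\kappa\,p_vR_u\quad\mbox{for all $u,v$.}
\end{equation}
Fix $u$ and a sampled level $j$, and let $x=f_j(v,u)/p_v$ with $v$ drawn
from $p$. Since $|f_j|\le2^{1-j}d$, we have $|x|\le b=2^{1-j}\kappa R_u$ and
$E|x|\le2^{1-j}R_u$. Hence we may take $\sigma^2=4^{1-j}\kappa R_u^2$.
For $\xi=\epsilon R_u/(J+1)$, the inequality $\epsilon\le2^{-j}$ gives
$$2\sigma^2+2b\xi\le12\cdot4^{-j}\kappa R_u^2 .$$
So $Y_j(u)$ errs by $\xi$ or more with probability at most $2/n^3$. By a
union bound over $j$ and $u$, with high probability
\begin{equation}\label{eq:err}
|\hat S(u)-S_J(u)|\le\epsilon R_u\quad\mbox{for all $u$.}
\end{equation}

We satisfy (\ref{eq:p}) in three ways. For undirected graphs we use a
distribution of the kind introduced in \cite{CCK}. Let $u^*$ minimize $S$.
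For a uniformly random vertex $y$, the bound $S(y)\le S(u^*)+n\,d(y,u^*)$
gives $E[S(y)]\le2S(u^*)$. By Markov's inequality, the best of
$\lceil\log_2n\rceil$ random vertices is, with high probability, a vertex
$z$ with $S(z)\le4S(u^*)$. Finding it takes time $\tO(m)$. Set
$$p_v=\frac1{2n}+\frac{d(v,z)}{2S(z)}.$$
As $n\,d(z,u)\le S(z)+S(u)\le5S(u)$, we get
\begin{align*}
d(v,u)&\le d(v,z)+d(z,u)\\
&\le\Bigl(\frac{4\,d(v,z)}{S(z)}+\frac5n\Bigr)S(u)\le10\,p_vS(u).
\end{align*}
Thus (\ref{eq:p}) holds with $\kappa=10$ and $R_u=S(u)$.

For directed graphs we take $p$ uniform. Then (\ref{eq:p}) holds with
$\kappa=1$ and $R_u=n\Delta$. If the graph is unweighted, it also holds with
$\kappa=2\sqrt n$ and $R_u=S(u)$, as in \cite{GR}. Indeed, if
$r=\max_vd(v,u)$ then each distance $1,\ldots,r$ occurs, so $S(u)\ge r^2/2$.
Together with $S(u)\ge n/2$, this gives $S(u)\ge r\sqrt n/2$.

It remains to choose the levels and add up their costs. In the two weighted
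cases, let
$$\rho=\Bigl(\frac m{n^2\epsilon^2}\Bigr)^{1/3},\qquad
J=\max\{0,\lfloor\log_2\rho\rfloor\}.$$
We have $2^{-J}\ge\epsilon$ because $m\le n^2$. For $j<J$ take $d_j$ from
Lemma~\ref{lem:dist} with $\eta=2^{-j}$. Take $d_J=d$, computed by
Dijkstra's algorithm, so that $S_J=S$.

Level $j$ needs $d_j$ and $d_{j-1}$ from
$\min\{k_j,n\}=\tO(4^{-j}\epsilon^{-2})$ sources. Since $2^J>\rho/2$, the
exact searches cost
$$\tO(m\,4^{-J}\epsilon^{-2})=\tO(n^2\rho).$$
Lemma~\ref{lem:dist} is used only if $J\ge1$, and then $2^J\le\rho$. In an
undirected graph, each use at level $j$ costs
$$\hO(2^jn^2+n^{7/4}\epsilon^{-1}).$$
In a directed graph with $\epsilon=\Omega(n^{-1/4})$ there are
$\tO(\sqrt n)$ sources, and each use costs
$$\hO(2^jn^2+n^{9/5}\epsilon^{-6/5}).$$
There are $O(\log n)$ levels, and
$$2^jn^2\le n^2\rho=n^{4/3}m^{1/3}\epsilon^{-2/3}.$$

In the unweighted directed case we skip the initial rounding, let $J$ be the
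largest integer with $2^{-J}\ge\epsilon$, and take every $d_j$, including
$d_J$, from Lemma~\ref{lem:dist}. Then $S\le S_J\le(1+2\epsilon)S$. For
fixed $\epsilon$ there are $\tO(\sqrt n)$ sources, costing
$\hO(n^{9/5+3/10})$. With (\ref{eq:err}), these bounds give our result.

\begin{theorem}
Let $0<\epsilon<1$. With high probability, we can approximate simultaneously
for all vertices $u$
\begin{enumerate}
\item[(a)] $c_u$ within a $(1+\epsilon)$ factor, in a weighted undirected
graph, in time
$$\hO\bigl(n^{4/3}m^{1/3}\epsilon^{-2/3}+n^{7/4}\epsilon^{-1}\bigr);$$
\item[(b)] $1/c_u$ within an additive $\epsilon\Delta$, in a weighted
directed graph with $\epsilon\ge n^{-1/4}$, in time
$$\hO\bigl(n^{4/3}m^{1/3}\epsilon^{-2/3}+n^{9/5}\epsilon^{-6/5}\bigr);$$
\item[(c)] $c_u$ within a $(1+\epsilon)$ factor, in an unweighted directed
graph with $\epsilon$ fixed, in time $\hO(n^{2.1})$.
\end{enumerate}
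\end{theorem}

\section{The Distance Estimates}\label{sec:dist}

We now prove Lemma~\ref{lem:dist}. We run all $k$ searches against a common
clock, and delay each edge slightly so that many searches cross it together.
Batching searches over low-diameter clusters is the approach of \cite{SXY}.
The delays let us handle arbitrary weights, and directed graphs, at a cost
linear in $1/\eta$.

As in \cite{Zwick}, we treat each distance scale separately. Let $D$ range
over the $O(\log n)$ powers of two from $1$ up to the first that is at least
$\Lambda'$, where $\Lambda'$ is $n$ times the largest weight. For each $D$
we define a function $\td\ge d$ such that
\begin{equation}\label{eq:scale}
d(v,u)\le D\ \Rightarrow\ \td(v,u)\le d(v,u)+\eta D/2,
\end{equation}
and we compute those of its values that are at most $2D$. Let $d^\eta(v,u)$
be the least value so obtained. For $v\ne u$, the scale with
$D/2<d(v,u)\le D$ shows that $d^\eta(v,u)\le(1+\eta)d(v,u)$.

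\paragraph{Delays.}
Regard an undirected edge as two opposite arcs. Write $\up xg$ for $x$
rounded up to a multiple of $g$. We will partition the arcs into
{\em blocks}. A block $B$ has a set $V_B$ containing the ends of its arcs, a
{\em step} $g_B$, and a {\em period} $\ell_B\ge g_B$. The step and period
are powers of two, possibly less than one, and every weight $w$ in $B$ must
satisfy
\begin{equation}\label{eq:block}
\ell_B\le\up w{g_B}\le2\ell_B .
\end{equation}
A walk that enters an arc of $B$ of weight $w$ at time $t$ leaves it at time
$\up t{g_B}+\up w{g_B}$. This time is nondecreasing in $t$, and lies between
$t+w$ and $t+w+2g_B$. Define $\td(v,u)$ as the earliest arrival at $u$ of a
walk that starts from $v$ at time $0$. Then $\td\ge d$, and
(\ref{eq:scale}) holds for a pair $(v,u)$ if some shortest path $P$ from $v$
to $u$ has
\begin{equation}\label{eq:delay}
\sum_{e\in P}g_e\le\eta D/4,
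\end{equation}
where $g_e$ is the step of the block containing $e$. The blocks will be
chosen without reference to the sources, so $\td$ does not depend on them.

\medskip
\noindent{\bf Algorithm SWEEP:}
\begin{enumerate}
\item For each source $v$, give the pair $(v,v)$ label $0$ and every other
pair $(v,u)$ label $\infty$. Run a clock from $0$ to $2D$.
\item At time $(i+1)\ell_B$, for each block $B$ and integer $i\ge0$, take
the settled pairs $(v,x)$ with $x\in V_B$ and label in
$[i\ell_B,(i+1)\ell_B)$. For each arc $(x,y)$ of $B$, lower the label of
$(v,y)$ to the arrival time along that arc, if this is smaller.
\item After the updates due at the current time, settle every pair whose
label equals that time.
\end{enumerate}

We claim that SWEEP settles each pair with $\td(v,u)=t\le2D$ at time $t$.
Finite labels are arrival times of walks, so no label is ever below $\td$,
and no pair settles too early. For the other direction we use induction on
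$t$, the case $u=v$ being clear. By monotonicity, $t$ is the arrival time
along some arc $(x,u)$, in some block $B$, entered at time $t'=\td(v,x)$.
By (\ref{eq:block}), $t'+\ell_B\le t$. So $(v,x)$ was settled at time $t'$,
and the period of $B$ containing $t'$ ends no later than $t$. At its end,
$(v,u)$ receives label $t$, which proves the claim.

A priority queue lets the clock jump from event to event. When $(v,x)$ is
settled, we file it under the current period of each block with $x\in V_B$,
and only nonempty periods are scheduled. Our partitions will have
$\sum_B|V_B|=\tO(n)$, so this bookkeeping costs $\tO(kn)$. All times are
numbers with $O(\log n)$ bits.

Step 2 can be done arc by arc, at a total cost of $\tO(k)$ per arc. It can
also be done by matrix multiplication. Put $s=|V_B|$ and $\mu=\ell_B/g_B$,
and suppose that $q$ sources have a pair in period $i$. Form a $q\times s$
matrix with entry $(\up t{g_B}-i\ell_B)/g_B$ for each such pair with label
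$t$, and an $s\times s$ matrix with entry $\up w{g_B}/g_B$ for each arc of
$B$. All other entries are $\infty$. The finite entries are integers in
$[0,2\mu]$, and each entry $a$ of the min-plus product gives the best
arrival time $i\ell_B+ag_B$.

Such a product costs $\tO(\mu)$ times as much as an ordinary one
\cite{AGM,Yuval}. For $q=s^\beta$, the exponent of the ordinary product is
$2$ if $\beta\le1/2$, and at most $1+\beta+1/(4\beta)$ if
$1/2\le\beta\le1$ \cite{AvdBZ,OpenAI,Uznanski}. By convexity the latter is
at most $7/4+\beta/2$. For $q>s$ we cut the product into square ones. One
period therefore costs
\begin{equation}\label{eq:mm}
\hO\bigl(\mu\,(s^2+s^{7/4}q^{1/2}+s^{5/4}q)\bigr).
\end{equation}
The number $N$ of periods of $B$ that are processed is at most $2D/\ell_B$,
so
\begin{equation}\label{eq:periods}
\mu N\le2D/g_B .
\end{equation}

\paragraph{Undirected graphs.}
We form the blocks by the ball-growing method of Awerbuch \cite{Awerbuch}.
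Let $h=2\log_2n+2$.

\begin{lemma}\label{lem:cover}
In linear time, the edges of an unweighted undirected graph can be
partitioned into connected subgraphs of diameter at most $h$, whose numbers
of vertices sum to at most $2n$.
\end{lemma}

\begin{proof}
While an edge remains, let $U_r$ be the ball of radius $r$, in the remaining
graph, around one of its ends. Take the first $r$ with
$|U_{r+1}|\le2|U_r|$; then $r\le\log_2n$. The next subgraph consists of all
remaining edges that touch $U_r$. It contains a spanning tree of $U_{r+1}$
of depth at most $r+1$. Delete $U_r$, and charge $|U_{r+1}|$ to the deleted
vertices. Every edge scanned is deleted, so the time is linear.
\end{proof}

For each power of two $w_0$, apply Lemma~\ref{lem:cover} to the edges with
weights in $[w_0,2w_0)$, ignoring those weights. Each resulting subgraph is
a block, and $\sum_B|V_B|=O(n\log n)$. For a block with $s$ vertices, let
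$g_B$ be the largest power of two not exceeding
$$\gamma\max\{w_0,\ Ds/n\},$$
where $\gamma\le1$ is chosen below, and let $\ell_B=\max\{w_0,g_B\}$. If
$g_B\le w_0$ the rounded weights lie in $[w_0,2w_0]$, and otherwise they
equal $g_B$. So (\ref{eq:block}) holds.

Let $P$ be a shortest path of length at most $D$. Its portion between its
first and last vertices in $V_B$ has length at most $2hw_0$, so $P$ uses at
most $2h$ edges of $B$. Hence
\begin{align*}
\sum_{e\in P}g_e&\le\gamma D+2h\gamma\frac Dn\sum_B|V_B|\\
&=O(\gamma D\log^2n),
\end{align*}
and a suitable $\gamma=\Theta(\eta/\log^2n)$ gives (\ref{eq:delay}).

We use matrix products in every block. The choice of $g_B$ and
(\ref{eq:periods}) give
$$\mu\le2/\gamma,\qquad\mu N\le4n/(\gamma s).$$
Any two vertices of $V_B$ are joined by at most $h$ arcs of $B$, each taking
time at most $3\ell_B$. Thus each source has pairs in only $O(\log n)$
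periods of $B$, and the values of $q$ for $B$ sum to $O(k\log n)$. Summing
(\ref{eq:mm}) over the periods by the Cauchy--Schwarz inequality, and using
$k\le n$, we find that $B$ costs
\begin{multline*}
\hO\bigl(\mu Ns^2+\mu s^{7/4}\sqrt{Nk}+\mu s^{5/4}k\bigr)\\
=\hO\bigl((ns+s^{5/4}\sqrt{nk})/\eta\bigr).
\end{multline*}
Each $s$ is at most $n$ and their sum is $\tO(n)$, so the total is
$\hO((n^2+n^{7/4}k^{1/2})/\eta)$, as required.

The exponent $2/3$ does not depend on the 2026 bounds for matrix
multiplication. The older fact that the exponent is $2$ for $\beta\le0.32$
\cite{VXXZ} bounds one period by $\hO(\mu(s^2+s^{1.68}q))$. The same
summation then gives $\hO((n^2+n^{1.68}k)/\eta)$, and hence time
$\hO(n^{4/3}m^{1/3}\epsilon^{-2/3})$ in part (a) for
$\epsilon\ge n^{-0.16}$.

\paragraph{Directed graphs.}
Here the delay of an arc is proportional to the distance between its ends in
a linear ordering of the vertices. This idea comes from the approximate
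topological orders used for decremental shortest paths by Bernstein, Probst
Gutenberg, and Wulff-Nilsen \cite{BPW}. We build the ordering from the
following decomposition.

\begin{lemma}[\cite{BNW}, Lemma 1.2]\label{lem:ldd}
Given a directed graph with nonnegative integer weights and a positive
integer $\lambda$, a randomized algorithm removes a set of arcs, in time
$\tO(m+n)$, so that any two vertices in one strong component of the
remainder are at distance at most $\lambda$ in the given graph. An arc of
weight $w$ is removed with probability $O(w\log^2n/\lambda+n^{-10})$.
\end{lemma}

With positive integer weights, the conclusion also holds for $\lambda=1/2$,
by removing every arc. Given an ordering, call the absolute difference
between the positions of the ends of an arc its {\em span}.

\begin{lemma}\label{lem:order}
In time $\tO(m)$ we can draw a random ordering in which the spans along any
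fixed shortest path have expected sum $O(n\log^3n)$.
\end{lemma}

\begin{proof}
Let $\lambda_0=n^{O(1)}$ be a power of two that is at least $\Delta$, and
let $\lambda_i=\lambda_0/2^i$. We refine an ordered partition of the
vertices, starting from a single part. In round $i\ge1$, apply
Lemma~\ref{lem:ldd} with parameter $\lambda_i$ to the graph on all $n$
vertices formed by the arcs inside current parts. Replace each part by the
strong components of its remaining arcs, in topological order. After round
$i$, vertices in one part are within distance $\lambda_i$. So after
$O(\log n)$ rounds, when $\lambda_i=1/2$, all parts are single vertices.

Fix a shortest path $P$, and condition on the partition before round $i$.
The arcs of $P$ inside a part $C$ lie on a shortest path between two
vertices of $C$, so their total weight is at most $2\lambda_i$. In
expectation, $O(\log^2n)$ of them are removed in round $i$, and each has
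final span less than $|C|$. Summing over parts and rounds, the removed arcs
of $P$ have expected total span $O(n\log^3n)$.

An arc that points backward in the final ordering must have been removed in
the round that separated its ends. The forward spans along $P$ exceed the
backward spans by less than $n$ in total, and the bound follows.
\end{proof}

Fix one shortest path for each pair, and draw $\lceil3\log_2n\rceil$
independent orderings. By Markov's inequality and a union bound, with high
probability each of these paths has total span $O(n\log^3n)$ in at least one
ordering. We run SWEEP for every ordering and keep the least values. It is
therefore enough to prove (\ref{eq:delay}) for a path with this total span.

For each power of two $s\le n$, consider the arcs with span in $[s,2s)$.
Give them as step the largest power of two $g\le\gamma Ds/n$. The steps
along the path sum to $O(\gamma D\log^3n)$, so a suitable
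$\gamma=\Theta(\eta/\log^3n)$ gives (\ref{eq:delay}). Cut the ordering into
intervals of $s$ positions. Group these arcs into blocks according to the
interval containing the tail, and the power of two $\ell$ with
$\ell\le\up wg<2\ell$. This $\ell$ is the period, so (\ref{eq:block}) holds.
For each $s$ there are $\tO(n/s)$ blocks, each with at most $5s$ vertices.

Let $s_0=n^{4/5}k^{-2/5}$, which is at least $k$ because $k\le n^{4/7}$.
The blocks with $s\le s_0$ contain $O(ns_0)$ arcs. We process them arc by
arc, in time
$$\tO(ns_0k)=\tO(n^{9/5}k^{3/5}).$$
For $s>s_0$ we use matrix products. Here $q\le k\le s$, and
$\mu N\le4n/(\gamma s)$ by (\ref{eq:periods}). By (\ref{eq:mm}), the blocks
for one value of $s$ cost
\begin{multline*}
\hO\Bigl(\frac ns\cdot\frac n{\eta s}\,(s^2+s^{7/4}k^{1/2})\Bigr)\\
=\hO\bigl((n^2+n^2k^{1/2}s_0^{-1/4})/\eta\bigr).
\end{multline*}
Since $n^2k^{1/2}s_0^{-1/4}=n^{9/5}k^{3/5}$, summing over the $O(\log n)$
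values of $s$, scales, and orderings gives the directed bound. This
completes the proof of Lemma~\ref{lem:dist}.

\end{document}
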